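# Reading Reflective Intelligent Surfaces within an Optimal Logarithmic Factor of the Helstrom Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A passive reconfigurable intelligent surface (RIS) can be read with a laser and an adaptive photon-counting receiver. Recent simulations show that such a reader surpasses the standard quantum limit (SQL) for up to $M=2^8$ symbols and, with perfect interference, roughly halves the probing energy. In this work, we determine its performance for every alphabet. With ideal hardware, maximum a posteriori (MAP) nulling has error probability at most $CP_{\rm H}\ln(e/P_{\rm H})$, where $P_{\rm H}$ is the Helstrom limit and $C$ does not depend on the constellation, its size, or the energy. No receiver without quantum memory can remove the logarithm. For square quadrature amplitude modulation (QAM), however, the gap is a universal constant. We also give a receiver with explicit error bounds under feedback delay, using at most three clicks on average for any $M$. At a delay of $10^{-3}$ symbol durations, it reduces the energy by a factor of at least 3.95 as the target error tends to zero.

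## I. Introduction

A backscatter reader illuminates a passive device and infers the stored symbol from a weak reflection. Its energy and range are set by the number of received photons that a reliable decision needs. Guo, Ji, and Liu [1] proposed reading an RIS with coherent light and a time-resolving receiver whose local oscillator (LO) cancels the currently most likely symbol. Their simulations beat heterodyne detection, which defines the SQL, for $M\le 2^8$. The largest tabulated energy saving is a factor of 2.25, obtained at perfect visibility.

For a fixed constellation, the best possible saving tends to four as the target error vanishes, and sequential nulling attains this limit [2]. This says little about large alphabets. The error bound in [2] has a polynomial prefactor of degree $M-2$, and it is not small until the squared minimum distance reaches about $M$ photons. It also leaves open how close feedback can come to the quantum optimum itself, beyond matching its exponent.

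We answer this question up to a universal constant. The main contributions are the following.

- For every equiprobable constellation and every energy, MAP nulling is within a factor $C\ln(e/P_{\rm H})$ of the Helstrom limit (Theorem 1).
- This factor is optimal among all feedback receivers (Theorem 2). For a given constellation, the gap can be kept bounded exactly when no three symbols are mutually at the minimum distance.
- A receiver that nulls symbols in an order set by a short heterodyne measurement has explicit error bounds that include feedback delay and do not depend on $M$ (Theorem 3).

Section II reviews earlier work. Section III gives the model, the receivers, and the proofs. Section IV evaluates the bounds, and Section V concludes.

## II. Related Works

### A. Quantum Reading: Receiver Design

Quantum reading can gain from a nonclassical probe [3] or from a better measurement. As in [1], we keep the probe coherent. For two coherent states, Kennedy's nulling receiver [4] has the optimal exponent, and Dolinar's receiver [5] attains the Helstrom limit [6]. Bondurant [7] extended nulling to four phases. Bayesian and time-resolving versions were developed in [8]–[10] and simulated for QAM in [11]. Müller et al. [12] and Zuo et al. [13] placed a homodyne measurement before the nulling stage. MAP nulling and the hybrid architecture are due to these works. Our contribution is a set of guarantees that hold uniformly in the alphabet.

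### B. Quantum Reading: Performance Limits

The closest general guarantee is that of Nair, Guha, and Tan [2]. For minimum distance $d$, equal priors, and arbitrarily fast feedback, their bound becomes

$$
P_e\le \frac{e^{-d^2}}{M}\sum_{m=2}^{M}\sum_{k=0}^{m-2}\frac{d^{2k}}{k!}. \tag{1}
$$

With $L$ stages, they guarantee a fraction $1-(M-2)/L$ of the optimal exponent.

The Helstrom limit can be reached with a quantum processor [14]. Nakahira, Kato, and Usuda [15] showed numerically that feedback alone misses it for three phases at up to two photons. Wang and Liu [16] recently quantified the loss of mutual information for three phases at vanishing energy. Our converse shows that the ratio of error probabilities grows linearly with the energy.

## III. Information Retrieval from RIS with Arbitrary Alphabets

### A. System Overview

The RIS stores one of $M\ge2$ equally likely symbols. After channel and detection losses, symbol $m$ is a coherent state $|x_m\rangle$. The points $x_m\in\mathbb C$ are distinct and proportional to $\sqrt{n_0}$, where $n_0$ is the probing energy. We normalize the symbol duration to one. An LO amplitude $\beta$ gives Poisson clicks at rate

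$$
|x_m|^2+|\beta|^2-2V\,\mathrm{Re}(x_m\bar\beta), \tag{2}
$$

where $V$ is the visibility. As in [1], there are no dark counts. Except in Section III-E we take $V=1$, so the rate is $|x_m-\beta|^2$. Feedback delay enters in Section III-D.

The model includes the multi-color probe of [1]. If color $s$ carries amplitude $c_s\alpha_m$, the state is unitarily equivalent to one mode with $x_m=(\sum_s|c_s|^2)^{1/2}\alpha_m$. Nulling symbol $l$ in every color and pooling the clicks gives the rate $|x_m-x_l|^2$.

Let $P_{\rm H}$ be the least error probability of any quantum measurement, and let $e_m$ denote a receiver's error probability given symbol $m$. Define

$$
d_m=\min_{j\ne m}|x_j-x_m|,\qquad d=\min_m d_m,\qquad G=\frac1M\sum_m e^{-d_m^2},\qquad \psi(p)=p\ln\frac ep .
$$

On $(0,1]$, the function $\psi$ is increasing and concave, and $p\le Kp'$ with $K\ge1$ implies $\psi(p)\le K\psi(p')$. The letter $C$ denotes an absolute constant that may change between occurrences. We repeatedly use the area bound that a disc of radius $R\delta$ contains at most $(2R+1)^2$ points with mutual distances at least $\delta$.

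**Lemma 1.** $G/14\le P_{\rm H}\le (M-1)e^{-d^2}$.

*Proof.* Choose a nearest neighbor $m'$ of each $m$. The binary Helstrom bound [6] gives

$$
e_m+e_{m'}\ge1-\sqrt{1-e^{-d_m^2}}\ge \tfrac12e^{-d_m^2}.
$$

Two points with the same nearest neighbor subtend at least $60^\circ$ at it, so each point is chosen at most six times. Summing over $m$ gives $7\sum_m e_m\ge MG/2$. The upper bound follows from the square-root measurement, which satisfies $e_m\le\sum_{j\ne m}|\langle x_j|x_m\rangle|^2$ [17]. ∎

### B. Time-Resolving MAP Measurement

**Algorithm 1 (MAP nulling).**

1. Give every symbol weight $w_j=1$.
2. Set $\beta=x_l$, where $l$ has the largest weight. Break ties by a fixed rule.
3. If a click occurs after a waiting time $s$, multiply each $w_j$ by $|x_j-x_l|^2e^{-s|x_j-x_l|^2}$ and return to step 2.
4. When the pulse ends, output the symbol being nulled.

Between clicks the nulled symbol remains the most likely one. This is therefore the single-color rule of [1] with no delay and no limit on the number of steps. Write $P_{\rm MAP}$ for its error probability.

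**Theorem 1.** *For every constellation,*

$$
P_{\rm MAP}\le C\psi(G)\le 14C\,P_{\rm H}\ln(e/P_{\rm H}). \tag{3}
$$

*If $0<\gamma\le1$ and no three symbols have all their squared distances below $(1+\gamma)d^2$, then also*

$$
P_{\rm MAP}\le (C/\gamma)\,e^{-d^2}. \tag{4}
$$

The proof rests on two facts. The receiver spends little time on distant symbols, however many there are. Among nearby symbols, the MAP rule and planar geometry allow at most two long waits. We first treat a symbol with a well-separated neighborhood.

**Lemma 2.** *Fix $m$ and $\delta>0$. Suppose that*

*(i) the symbols within $128\delta$ of $x_m$ are mutually at least $\delta$ apart;*

*(ii) for every $R\ge1$, at most $10R^3$ symbols lie within $R\delta$ of $x_m$.*

*Then Algorithm 1 has $e_m\le C(1+\delta^2)e^{-\delta^2}$. If in addition no three symbols have all their squared distances below $(1+\gamma)\delta^2$, with $0<\gamma\le1$, then $e_m\le(C/\gamma)e^{-\delta^2}$.*

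*Proof.* Translate $x_m$ to the origin, divide distances by $\delta$, and multiply time by $\theta=\delta^2$. The pulse now lasts $\theta$. Put $\lambda_l=|x_l|^2$ and $\lambda_{lk}=|x_l-x_k|^2$.

A click sets the weight of the nulled symbol to zero, so no symbol is visited twice. We may therefore give each wrong symbol $l$ an independent exponential *clock* $s_l$ of rate $\lambda_l$, which is its waiting time if visited. Let the algorithm run without a deadline until it selects the origin. An error occurs when the visited clocks sum to more than $\theta$.

A visit to $l$ multiplies the likelihood ratio $w_k/w_m$ by

$$
f_{lk}=\frac{\lambda_{lk}}{\lambda_l}\,e^{-s_l(\lambda_{lk}-\lambda_l)} .
$$

Symbol $k$ can be selected only when $w_k/w_m\ge1$. Define also

$$
g_{lk}=f_{lk}^{1/2}\exp\!\Big(\tfrac12s_l\big(\sqrt{\lambda_l}-\sqrt{\lambda_{lk}}\big)^2\Big).
$$

Integrating against $\lambda_le^{-\lambda_ls}$ gives $\mathbb Ef_{lk}=\mathbb Eg_{lk}=1$ for $l\ne k$. Both factors vanish for $l=k$.

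Call a wrong symbol *inner* if $|x_l|\le128$, and *outer* otherwise. There are at most $\nu=10\cdot128^3$ inner symbols. Let $\mathbb P'$ denote probability conditioned on all the inner clocks. Under $\mathbb P'$, each outer visit is determined by the outer clocks already revealed, and it reveals a fresh one. Hence, for each $k$, the running products of $f_{lk}$ and of $g_{lk}$ over the outer visits are nonnegative supermartingales starting at one. By the maximal inequality, each reaches a level $a$ with probability at most $1/a$.

*Step 1: time spent on outer symbols.* Let $Y$ be this time. We claim that, for all values of the inner clocks,

$$
\mathbb P'(Y\ge y)\le Ce^{-4y}. \tag{5}
$$

It suffices to take $y\ge1$. For $i\ge0$, shell $i$ is the set $R<|x|\le2R$ with $R=128\cdot2^i$. It holds at most $80R^3$ symbols.

Shell 0 has boundedly many clocks, each with rate above $128^2$. Their sum $Y_0$ satisfies $\mathbb Ee^{8Y_0}\le C$, so $\mathbb P'(Y_0\ge y/2)\le Ce^{-4y}$.

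For $i\ge1$, a square grid of side $R/4$ divides shell $i$ into at most 256 cells of diameter below $R/2$. Fix $k$ in this shell.

- If $l$ lies in the same cell as $k$, then $\sqrt{\lambda_l}-\sqrt{\lambda_{lk}}\ge R/2$.
- If $l$ is inner, then $1\le\lambda_l\le\lambda_{lk}\le(3R)^2$, so $f_{lk}^{1/2}\le3R$.

Thus, if $k$ is selected after a time at least $t$ has been spent in its cell, then at that moment

$$
1\le (w_k/w_m)^{1/2}\le(3R)^\nu e^{-R^2t/8}\prod_{l\text{ outer, visited}}g_{lk}.
$$

This has probability at most $(3R)^\nu e^{-R^2t/8}$.

Suppose a total time of at least $2t$ is spent in some cell. The last symbol visited there is either selected in the way just described or has a clock of at least $t$. The latter has probability at most $e^{-R^2t}$ for each symbol. Summing over $k$, the probability that some cell of shell $i$ takes time at least $2t$ is at most $160R^3(3R)^\nu e^{-R^2t/8}$.

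Choose $t=2^{-i}y/1024$, so that $R^2t/8=2^{i+1}y$. If no cell reaches its threshold $2t$, the shells $i\ge1$ together take less than $y/2$. The probability that some cell does reach it is at most

$$
C\sum_{i\ge1}2^{i(\nu+3)}e^{-2^{i+1}y}\le Ce^{-4y}.
$$

This proves (5).

*Step 2: constraints on the inner clocks.* Let $U\ge0$ be the maximum, over inner $k$ and over the run, of the logarithm of the running product of $f_{lk}$ over outer visits. Take $U=0$ if there is no inner symbol. The maximal inequality gives $\mathbb P'(U\ge u)\le\nu e^{-u}$. Taking the geometric mean of this bound and (5),

$$
\mathbb P'(Y\ge y,\ U\ge u)\le Ce^{-2y-u/2}. \tag{6}
$$

Suppose an error occurs with $\lfloor Y\rfloor=y$ and $\lfloor U\rfloor=u$. Label the visited inner symbols $1,\dots,k$ in order of visit. Each had likelihood ratio at least one when selected, and $\lambda_{ij}/\lambda_i\le256^2$. With $v=u+1+2\nu\ln256$, we obtain

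$$
A:=\sum_{i=1}^ks_i>\theta-y-1,\qquad \sum_{i<j}s_i(\lambda_{ij}-\lambda_i)\le v\quad(1\le j\le k). \tag{7}
$$

For a fixed ordered list and fixed $y,u$, let $\mathcal E$ be the event (7). It depends only on the inner clocks. Hence (6) gives

$$
e_m\le C\sum_{\text{lists}}\ \sum_{y,u\ge0}e^{-2y-u/2}\,\mathbb P(\mathcal E). \tag{8}
$$

*Step 3: at most two long waits.* We show that

$$
\mathbb P(\mathcal E)\le C(1+u)^\nu(1+\theta)e^{y-\theta}. \tag{9}
$$

For the empty list, $\mathcal E$ requires $\theta<y+1$, so $\mathbb P(\mathcal E)\le e^{1+y-\theta}$. For any other list, put $W=\sum_is_i(\lambda_i-1)$. The joint density of the listed clocks is $(\prod_i\lambda_i)e^{-A-W}\le Ce^{-A-W}$.

By (i), all $\lambda_i$ and $\lambda_{ij}$ are at least one. Condition (7) then gives $\sum_{i<j}s_i(\lambda_{ij}-1)\le v+W$, a sum of nonnegative terms. Let $1+a_i$ be the largest squared distance from symbol $i$ to the origin or to a later symbol of the list. It follows that

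$$
s_ia_i\le v+W\quad\text{for every }i. \tag{10}
$$

The symbols with $a_i<1$, together with the origin, have all their squared distances in $[1,2)$. Among any four points in the plane, three form an angle of at least $90^\circ$. If the adjacent sides have length at least one, the opposite side has squared length at least two. Therefore at most two indices have $a_i<1$.

For integers $\sigma,w\ge0$, consider the part of $\mathcal E$ where $\lfloor A\rfloor=\sigma$ and $\lfloor W\rfloor=w$. Order the coordinates by increasing $a_i$. Given the others, the first lies in an interval of length one. The second is at most $\sigma+1$. By (10), each remaining coordinate is at most $v+w+1$. This part therefore has volume at most $(\sigma+1)(v+w+1)^\nu$, and

$$
\mathbb P(\mathcal E)\le C\sum_{\sigma\ge\max(0,\,\theta-y-2)}(\sigma+1)e^{-\sigma}\sum_{w\ge0}(v+w+1)^\nu e^{-w}.
$$

This proves (9). After substituting (9) in (8), the sums over $y$ and $u$ converge. The number of lists is bounded in terms of $\nu$, so the first claim follows.

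Under the additional hypothesis, at most one index has $a_i<\gamma$, since two such symbols would form an excluded triple with the origin. By (10), the second coordinate is then at most $(v+w+1)/\gamma$. This replaces $1+\theta$ by $1/\gamma$ in (9). ∎

*Proof of Theorem 1.* Lemma 2 with $\delta=d$ gives (4). For (3), we choose a separate scale for each symbol, so that errors near a crowded region are charged to the crowded symbols.

Put $b_j=\max(1,d_j)$ and $B=4\cdot129^3$. For $d_m\ge1$, define

$$
F_m=\sum_{j:\,d_j\le d_m}e^{-d_j^2}\Big(1+\frac{|x_j-x_m|}{b_j}\Big)^{-3}.
$$

For fixed $j$, the symbols $m$ whose sums include $j$ are mutually at least $b_j$ apart. The area bound gives

$$
\sum_{m:\,d_m\ge1}F_m\le\sum_je^{-d_j^2}\int_0^\infty\frac{3(2R+1)^2}{(1+R)^4}\,dR\le12MG. \tag{11}
$$

Call $m$ *regular* if $d_m\ge1$ and $BF_m\le1/e$. For such $m$, define $\delta\ge1$ by $e^{-\delta^2}=BF_m$. The term $j=m$ shows that $\delta\le d_m$.

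Suppose $d_j<\delta$ and $|x_j-x_m|\le R\delta$, and put $r=\delta/b_j\ge1$. Since $e^{\delta^2-b_j^2}\ge e^{r^2-1}\ge(1+r^2)^2/4\ge r^3/2$, symbol $j$ contributes to $F_m$ at least

$$
e^{-b_j^2}r^{-3}(1+R)^{-3}\ge\tfrac12e^{-\delta^2}(1+R)^{-3}.
$$

There are consequently at most $2(1+R)^3/B$ such symbols. For $R=128$ there are none, which gives (i). For $R\ge1$ there are at most $R^3$, while the symbols in the same disc with $d_j\ge\delta$ number at most $9R^2$. This gives (ii).

Set $p_m=BF_m$ for regular $m$, and $p_m=1$ otherwise. By Lemma 2, $e_m\le C\psi(p_m)$ for all $m$. Moreover, $p_m\le eBF_m$ when $d_m\ge1$, and $p_m\le e^{1-d_m^2}$ when $d_m<1$. By (11), the average of the $p_m$ is at most $e(12B+1)G$. Concavity of $\psi$ gives the first inequality in (3), and Lemma 1 gives the second. ∎

Let $P_{\rm SQL}$ be the error probability of ideal heterodyne detection, which observes $x_m+\mathcal{CN}(0,1)$. The next result shows that a quarter of the energy suffices to match it up to a logarithmic factor, uniformly in the alphabet.

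**Corollary 1.** *For every constellation and energy, with $p=P_{\rm SQL}(4n_0)$,*

$$
P_{\rm MAP}(n_0)\le Cp\,\ln^{3/2}(e/p).
$$

*Proof.* Evaluate $d_m$ and $G$ at energy $n_0$. Confusion with a nearest neighbor gives $p\ge M^{-1}\sum_m\frac12\operatorname{erfc}(d_m)$. By [18, 7.1.13], $\operatorname{erfc}(a)\ge e^{-a^2}/\sqrt{\pi(1+a^2)}$ for $a\ge0$. The function $t/\sqrt{\ln(e/t)}$ is convex on $(0,1]$, so $G/\sqrt{\ln(e/G)}\le2\sqrt\pi\,p$. If $G\ge p$, this gives $\psi(G)\le2\sqrt\pi\,p\ln^{3/2}(e/p)$. If $G<p$, then $\psi(G)\le\psi(p)$. Now apply (3). ∎

### C. Limit of All Feedback Receivers

The pulse is a product of $L$ time slices, each in the state $|x_m/\sqrt L\rangle$. Following [15], we call a receiver a *feedback receiver* if, for arbitrarily large $L$, it can be described as measuring the slices one at a time. Each measurement is arbitrary and may depend on all earlier outcomes. This class includes Algorithm 1, Dolinar's receiver, and adaptive homodyne and heterodyne detection. It excludes quantum memory between slices.

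**Theorem 2.** *If three symbols form an equilateral triangle of side $d$, every feedback receiver has conditional errors on these symbols satisfying*

$$
e_1+e_2+e_3\ge\frac{18+4d^2}{15}\,e^{-d^2}. \tag{12}
$$

*Proof.* A displacement can be absorbed into each slice measurement. We may thus take the slice states to be $|\chi_j\rangle=|\omega^j\alpha\rangle$, with $\omega=e^{2\pi i/3}$ and $|\alpha|^2=\mu=d^2/(3L)$. The standard grouping of photon numbers modulo three, also used in [16], gives

$$
\chi_j=\phi_0+\omega^j\phi_1+\omega^{2j}\phi_2,\qquad\|\phi_1\|^2\le\mu,\quad\|\phi_2\|^2\le\mu^2/2.
$$

Let a slice measurement have effects $E_y$ and outcome probabilities $P_j(y)$. For continuous outcomes, read densities and integrals throughout. For $I\subseteq\{1,2,3\}$, put

$$
D_I=\sum_y\max_{j,k\in I}\Big(\sqrt{P_j(y)}-\sqrt{P_k(y)}\Big)^2.
$$

Each difference has magnitude at most $\sqrt3\,(\|E_y^{1/2}\phi_1\|+\|E_y^{1/2}\phi_2\|)$. Minkowski's inequality gives

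$$
D_I\le\rho:=3\mu\big(1+\sqrt{\mu/2}\big)^2.
$$

For three real numbers, the sum of the three squared differences is at most twice the largest. Hence

$$
D_{12}+D_{13}+D_{23}\le2\rho. \tag{13}
$$

Thus no slice measurement can separate all three pairs at the full rate.

For a record with likelihoods $w_j$, define $h_I(w)=(\sum_{j\in I}1/w_j)^{-1}$, with value zero if one of these likelihoods vanishes. We use the Shisha–Mond inequality [19]: weighted arithmetic and harmonic means of numbers in $[a,b]$ satisfy

$$
\mathrm{AM}-\mathrm{HM}\le(\sqrt b-\sqrt a)^2.
$$

It follows by averaging $t+ab/t\le a+b$ and using $\mathrm{HM}+ab/\mathrm{HM}\ge2\sqrt{ab}$. Apply it to the numbers $P_j(y)$, $j\in I$, with weights $h_I(w)/w_j$, and sum over $y$. This gives

$$
\sum_yh_I\big((w_jP_j(y))_j\big)\ge(1-D_I)\,h_I(w), \tag{14}
$$

which is also true when $h_I(w)=0$.

Let $Z_l$ and $H_l$ be the sums of $h_{123}$ and of $h_{12}+h_{13}+h_{23}$, respectively, over all records of length $l$. Then $Z_0=1/3$ and $H_0=3/2$. For each pair $I$, write $1-D_I=(1-\rho)+(\rho-D_I)$ and use $h_I\ge h_{123}$. Equations (13) and (14) give

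$$
Z_{l+1}\ge(1-\rho)Z_l,\qquad H_{l+1}\ge(1-\rho)H_l+\rho Z_l.
$$

For $L$ large enough that $\rho<1$, induction yields

$$
H_L\ge\tfrac32(1-\rho)^L+\tfrac13L\rho(1-\rho)^{L-1}.
$$

Since $L\rho\to d^2$, the right side tends to $(3/2+d^2/3)e^{-d^2}$.

Finally, order the likelihoods of a complete record as $w_1\ge w_2\ge w_3$. Any decision contributes at least $w_2+w_3$ to the sum of the three errors. Also $h_{12}\le w_2$, $h_{13}\le w_3$, and $h_{23}\le(w_2+w_3)/4$. Hence $e_1+e_2+e_3\ge\frac45H_L$. Letting $L\to\infty$ proves (12). ∎

**Corollary 2.**

*(a) The order $P_{\rm H}\ln(e/P_{\rm H})$ in (3) is optimal among feedback receivers.*

*(b) For a constellation of fixed shape, feedback receivers can keep $P_e/P_{\rm H}$ bounded as $n_0\to\infty$ if and only if no three symbols are mutually at the minimum distance. In that case Algorithm 1 does so.*

*(c) For square QAM of every size and energy, $P_{\rm MAP}\le CP_{\rm H}$.*

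*Proof.* For a single triangle, Lemma 1 gives $e^{-d^2}/14\le P_{\rm H}\le2e^{-d^2}$. Then (12) gives $P_e/P_{\rm H}\ge(9+2d^2)/45$, which proves (a).

For (b), a minimum-distance triangle forces $P_e/P_{\rm H}\ge4d^2/(15M^2)$. If there is none, (4) holds with some $\gamma>0$ that depends only on the shape, while $P_{\rm H}\ge e^{-d^2}/(14M)$.

For (c), apply (4) with $\gamma=1$ and Lemma 1 with $G=e^{-d^2}$. ∎

### D. Measurement with Feedback Delay

Now let each LO update cost a time $\Delta$, during which the signal is lost. Set $(q,\kappa)=(2,6)$ if the constellation lies in a square lattice of spacing $d$, and $(q,\kappa)=(6,12)$ otherwise.

**Algorithm 2 (sorted nulling).**

1. Heterodyne the first fraction $\varepsilon=q/d^2+\kappa\Delta$ of the pulse, obtaining $z=x_m+\mathcal{CN}(0,1/\varepsilon)$.
2. Order the symbols by increasing distance from $z$.
3. Null them in this order, waiting $\Delta$ before each. A click discards the current symbol.
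4. When the pulse ends, output the first symbol not yet discarded.

**Theorem 3.** *For every $M$, Algorithm 2 has*

$$
P_e\le\Big(\frac{e\kappa}{q}\Big)^q\Big(1+\frac{\kappa\Delta d^2}{q}\Big)\Big(\sum_{k=0}^{q-1}\frac{d^{2k}}{k!}\Big)e^{-(1-\kappa\Delta)d^2}. \tag{15}
$$

*Its mean number of clicks is at most $\kappa/q\le3$. In particular, on a square lattice,*

$$
P_e\le66.6\,(1+3\Delta d^2)(1+d^2)\,e^{-(1-6\Delta)d^2}. \tag{16}
$$

*Proof.* If $\varepsilon\ge1$, the bound exceeds one and any decision satisfies it. Otherwise, rescale as in Lemma 2 with $\delta=d$. The pulse lasts $\theta=d^2$, the delay is $D=\Delta\theta$, and the heterodyne stage lasts $t_0=q+\kappa D$. With $r=|z|$, the variable $r^2$ is exponential with rate $t_0$.

Almost surely, the symbols that precede the true one are those in the open disc $|x-z|<r$, whose boundary passes through the origin. Let their squared norms be $\lambda_1\le\dots\le\lambda_N$. If $N\ge1$, then $r>1/2$. We claim that

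$$
N\le\kappa r^2,\qquad\lambda_k\ge\max(1,k/q). \tag{17}
$$

*General constellations.* The area bound gives $N+1\le(2r+1)^2$, so $N\le12r^2$ for $r>1/2$. The origin and the $k$ closest of these symbols lie in a half-disc of radius $\ell=\sqrt{\lambda_k}\ge1$. The disjoint discs of radius $1/2$ around them lie in a region of area $\pi\ell^2/2+(\pi+2)\ell/2+\pi/4$. Hence $k\le2\ell^2+(2+4/\pi)\ell\le6\ell^2$.

*Square lattices.* Group the nonzero lattice vectors into orbits under rotation by $90^\circ$. At most $\pi t/4+\sqrt t$ orbits have squared norm at most $t$, and this count is at most $t$ for $t\ge22$. The squared norms of the orbits below 22 are

$$
1,2,4,5,5,8,9,10,10,13,13,16,17,17,18,20,20.
$$

So the count is at most $t$ for every $t$. The disc contains $x$ exactly when $|x|^2<2\,\mathrm{Re}(x\bar z)$. It never contains both $x$ and $-x$, so it holds at most two points of each orbit. This gives $\lambda_k\ge k/2$. Containing $x$ requires $|x|^2<4r^2$. Containing both $x$ and $ix$ requires $|x|^2<2r^2$, as one sees by squaring and adding the two conditions. Thus $N\le4r^2+2r^2$, and (17) holds.

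Condition on $z$ with $N\ge1$. An error requires $\sum_{k\le N}s_k>\theta-t_0-ND$, where the $s_k$ are independent clocks with rates $\lambda_k$. Put $\Gamma=\sum_{k<q}\theta^k/k!$. The sum of the first $\min(N,q)$ clocks is stochastically at most a sum of $q$ unit exponentials. It therefore exceeds any real $t\le\theta$ with probability at most $\Gamma e^{-t}$.

For $k>q$, (17) gives $\mathbb Ee^{s_k}=\lambda_k/(\lambda_k-1)\le k/(k-q)$. The product of these bounds is $\binom Nq$ when $N>q$, and it is one otherwise. In both cases it is at most $(\kappa r^2)^q/q!$, because $r^2>1/4$ and $(\kappa/4)^q\ge q!$ for both choices of parameters. Consequently,

$$
\mathbb P(\text{error}\mid z)\le\Gamma\,e^{-\theta+t_0+\kappa Dr^2}\,\frac{(\kappa r^2)^q}{q!}.
$$

Averaging over $r^2$ gives $\Gamma e^{-\theta+t_0}\,t_0\kappa^q/q^{q+1}$, which is (15). Finally, the number of clicks is at most $N$, and $\mathbb EN\le\kappa/t_0\le\kappa/q$. ∎

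**Computational Complexity:** A heap of the distances takes $O(M)$ operations to build and $O(\log M)$ per click. The expected total is $O(M)$, with no posterior updates.

### E. Imperfect Visibility

When $V<1$, a click no longer excludes the nulled symbol, and Theorems 1 and 3 do not apply. An elementary two-stage rule still beats heterodyne detection for square QAM of every size. In the strong-LO limit of (2), counting for a time $t$ gives a Gaussian estimate of one quadrature with variance $1/(4V^2t)$.

Measure each quadrature for a time $(1-\Delta)/3$. After one feedback delay, spend the remaining time on the quadrature whose estimate is farther from its nearest lattice level. Average its two estimates, and round both quadratures to the lattice.

**Proposition 1.** *With $Q$ the standard Gaussian tail function, this rule has*

$$
P_e\le8\,Q\Big(Vd\sqrt{2(1-\Delta)/3}\Big).
$$

*Proof.* Each single estimate has variance $\sigma^2=3/(4V^2(1-\Delta))$. Put $a=d/(\sqrt2\sigma)$. Draw a potential second estimate for both quadratures. The probability that either average errs by at least $d/2$ is at most $4Q(a)$.

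Suppose instead that the quadrature measured only once is rounded wrongly. Let its noise be $\zeta_1$, and let $\zeta_2$ be the first noise in the other quadrature. Its distance to the nearest level is at least $d-|\zeta_1|$, while that distance for the other quadrature is at most $|\zeta_2|$. The selection rule implies $|\zeta_1|+|\zeta_2|\ge d$. A union over the four sign choices bounds this probability by $4Q(a)$. ∎

## IV. Performance Evaluation

All numbers attributed to our receivers are evaluations of the formulas above. No simulation is used. We take $\Delta=10^{-3}$, which matches the $1\,\mu$s delay and $1000\,\mu$s pulse of the energy comparison in [1]. For a given constellation, the probing energy is proportional to $d^2$. As in [1], an energy saving by a factor $g$ can instead lengthen one leg of the link by $\sqrt g$.

For square QAM,

$$
P_{\rm SQL}=1-\big[1-2(1-M^{-1/2})\,Q(d/\sqrt2)\big]^2 .
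$$

Table I compares this expression with (16). Each row holds for every square QAM with $M\ge256$.

**Table I. Guaranteed savings of Algorithm 2 at $V=1$.**

| Target $P_e$ | $d^2$ needed at the SQL | $d^2$ sufficient for Algorithm 2 | Energy factor | Distance factor |
|---|---|---|---|---|
| $10^{-6}$ | > 50.0 | 21.4 | > 2.33 | > 1.52 |
| $10^{-9}$ | > 76.8 | 28.6 | > 2.68 | > 1.63 |
| $10^{-12}$ | > 103.6 | 35.8 | > 2.89 | > 1.70 |
| $\to0$ | – | – | > 3.97 | > 1.99 |

The right side of the earlier bound (1) equals $\mathbb E(M-1-K)^+/M$, where $K$ is Poisson with mean $d^2$. It is therefore at least $1-(1+d^2)/M$. At $M=256$ and $d^2=28.6$, it exceeds 0.88, whereas (16) is below $10^{-9}$ with the delay included.

For any fixed constellation, including the three ring constellations of [1], (15) gives the error exponent $(1-12\Delta)d^2$ or better. The heterodyne exponent is $d^2/4$ [2]. The limiting energy factor is thus at least $4(1-12\Delta)>3.95$, and Lemma 1 shows that no measurement of these states exceeds four. In each ring constellation of [1], the minimum distance occurs only along the sides of the innermost square. By Corollary 2(b), ideal MAP nulling stays within a constant factor of the Helstrom limit on all three.

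At $V=0.9995$, Proposition 1 gives a limiting energy factor of at least $4V^2(1-\Delta)/3>1.33$ for square QAM of every size. The corresponding simulated value in [1] is 1.125, for its 256-point ring constellation at $P_e=0.03$.

Three limitations should be noted. The constant produced by the proof of Theorem 1 is extremely large, so that theorem is a scaling law and numerical guarantees should come from Theorem 3. The explicit bounds address small error probabilities and do not improve on the simulated operating points of [1] at $P_e\ge0.003$. The square-lattice results also assume that the RIS has enough amplitude resolution to form the lattice, although the general case of (15) does not.

## V. Conclusion

We determined, up to a universal constant, the worst-case error of reading an RIS with coherent light and no quantum memory. It is $P_{\rm H}\ln(e/P_{\rm H})$, and ideal MAP nulling meets this bound for every alphabet and energy. For a fixed constellation, the logarithm is unavoidable exactly when there is a minimum-distance triangle. A short heterodyne stage followed by sorted nulling retains nearly the full fourfold limiting energy saving under feedback delay, with a bounded mean number of LO updates. The optimal performance at imperfect visibility remains open.
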